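\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\h}{ht}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\sd}{\framebox[3.0mm][l]{$\diamondsuit$}\hspace{0.5mm}{}}

\title{Many full Souslin trees, built one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rinot, Yadai and You proved that $\diamondsuit(\lambda)$ and square with built-in diamond yield $2^{\lambda^+}$ many full $\lambda^+$-trees such that the product of fewer than $\lambda$ of them is always Souslin. We give a short proof directly from the two axioms. Each tree is built on its own, by a recursion that mentions no antichains, no products and no other tree.
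\end{abstract}

\maketitle

\section{Introduction}

A tree is \emph{full} if each of its limit levels omits at most one potential branch. Kunen asked whether a Souslin tree can be full. Shelah \cite{Sh99} showed that this is consistent at a strongly inaccessible Mahlo cardinal. Rinot, Yadai and You \cite{RYY} obtained full Souslin trees at successor cardinals, including $\aleph_2$. Their main result is the following.

\begin{theorem}[{\cite[Theorem C]{RYY}}]\label{main}
Let $\lambda$ be a regular uncountable cardinal, let $\kappa=\lambda^+$, and assume $\diamondsuit(\lambda)$ and $\sd_\lambda$. Then there are normal, splitting, binary, full $\kappa$-trees $T^\eta$ $(\eta\in{}^\kappa2)$ such that $\bigotimes_{\eta\in I}T^\eta$ is a $\kappa$-Souslin tree for every nonempty $I\subseteq{}^\kappa2$ of size less than $\lambda$.
\end{theorem}

Without fullness, large families of trees with Souslin products go back to Zakrzewski \cite{Za}; see also \cite[\S5]{BRY}.

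The only earlier proof of Theorem~\ref{main} that we know is the original one. It first imports two results of Brodsky and Rinot \cite[Theorem 3.6 and Lemma 2.2]{BR}. These supply a proxy principle that hits $\kappa$ many sets at once, and a partitioned diamond on $H_\kappa$. It then builds all the trees in one simultaneous recursion. At limit stages it constructs a matrix of branches through all the trees, and it proves by induction that these matrices cohere. The diamond guesses antichains of products, the partition schedules the tuples of nodes to be treated, and the verification uses elementary submodels.

\subsection*{What is new}
We give a proof that needs none of this machinery. There are two new points.
\begin{enumerate}
\item \emph{Prediction replaces bookkeeping.} To keep the levels of a full tree small, one uses $\diamondsuit(\lambda)$ to predict its branches. We use the same prediction a second time, on the finished product tree. To seal an antichain it is then enough to steer one tuple on each level, the predicted one.
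\item \emph{The trees do not interact.} To steer one tuple, it is enough to tell each tree a single node to pass through. So each tree just follows a sequence of hints read off the $\sd_\lambda$-sequence. The hints that seal a given antichain are chosen after all the trees have been built, and $\sd_\lambda$ guesses them.
\end{enumerate}

We keep the mechanism for fullness from \cite{RYY}, where it is traced to \cite{Sh99}: omit the predicted branch unless it is canonical, and press down. In particular, Lemmas~\ref{predict}(b) and~\ref{levels}(b,c) adapt the argument of \cite[Claim 5.1.2]{RYY}. Canonical branches along a square sequence go back to Jensen \cite{Je}. All of this is proved below, and the only result quoted in the proof of Theorem~\ref{main} is Fodor's lemma.

The proof occupies Sections~\ref{s:predict}--\ref{s:product}. Section~\ref{s:general} is a supplement that is not needed for Theorem~\ref{main}. It shows that the method also gives \cite[Theorem 5.1]{RYY}, which draws the same conclusion from more technical hypotheses.

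\section{Definitions}

For a set $C$ of ordinals, let $\acc(C)=\{\beta\in C:\sup(C\cap\beta)=\beta>0\}$ and $\nacc(C)=C\setminus\acc(C)$. A \emph{gap} of $C$ is a pair $(\gamma,\delta)$ of consecutive elements $\gamma<\delta$ of $C$.

We write $T_\alpha$ for the $\alpha$th level of a tree $T$, and $T\res\alpha$ for the union of the levels below it. A \emph{$\kappa$-tree} has height $\kappa$ and levels of size less than $\kappa$. It is \emph{Souslin} if it has no chain or antichain of size $\kappa$. A tree is \emph{normal} if each node has extensions on all higher levels, and \emph{splitting} if each node has at least two immediate successors. It is \emph{binary} if it is a subset of ${}^{<\kappa}2$ closed under initial segments. The product $\bigotimes_{\eta\in I}T^\eta$ has levels $\prod_{\eta\in I}T^\eta_\alpha$ and is ordered coordinatewise.

For limit $\alpha$, an \emph{$\alpha$-branch} is a chain $b$ consisting of one node $b\res\gamma$ from each level $\gamma<\alpha$. In binary trees and their products, we identify an $\alpha$-branch with its (coordinatewise) union. Then $T_\alpha$ is a set of $\alpha$-branches, and $T$ is \emph{full} if for each limit $\alpha<\kappa$ at most one $\alpha$-branch is missing from $T_\alpha$.

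The principle $\diamondsuit(\lambda)$ provides functions $h_\tau:\tau\to\tau$ $(\tau<\lambda)$ such that, for every $h:\lambda\to\lambda$, the set $\{\tau<\lambda:h\res\tau=h_\tau\}$ is stationary. It implies $\lambda^{<\lambda}=\lambda$.

Gray's principle $\sd_\lambda$ (\cite{Gr}; see also \cite{Ri,BR}) provides sets $C_\alpha,X_\alpha\subseteq\alpha$, for limit $\alpha<\kappa$, with the following properties.
\begin{itemize}
\item[(S1)] $C_\alpha$ is a club in $\alpha$ of order type at most $\lambda$.
\item[(S2)] If $\beta\in\acc(C_\alpha)$, then $C_\beta=C_\alpha\cap\beta$ and $X_\beta=X_\alpha\cap\beta$.
\item[(S3)] For every $X\subseteq\kappa$ and every club $E\subseteq\kappa$, there is $\alpha<\kappa$ of cofinality $\lambda$ with $X_\alpha=X\cap\alpha$ and $C_\alpha\subseteq E$.
\end{itemize}
Weaker formulations of (S3) work equally well; see the remark at the end of Section~\ref{s:product}. Note that $\cf(\alpha)=\lambda$ if and only if $\otp(C_\alpha)=\lambda$. Also $2^\lambda=\kappa$, since every subset of $\lambda$ is some $X_\alpha$. We fix witnesses to both principles.

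\section{Predicting branches}\label{s:predict}

A tree is \emph{numbered} if each level comes with an injection into $\lambda$. Let $b$ be an $\alpha$-branch of a numbered tree, where $\alpha<\kappa$ is a limit, and let $\langle\gamma_i:i<\tau\rangle$ be the increasing enumeration of $C_\alpha$. The \emph{code} of $b$ is the function sending $i<\tau$ to the number of $b\res\gamma_i$. We say that $b$ is \emph{predicted} if $\tau<\lambda$ and the code of $b$ is $h_\tau$.

\begin{lemma}\label{predict}
In any numbered tree, and for any limit $\alpha<\kappa$:
\begin{itemize}
\item[(a)] at most one $\alpha$-branch is predicted;
\item[(b)] if $\cf(\alpha)=\lambda$ and $b$ is an $\alpha$-branch, then for stationarily many $\beta\in\acc(C_\alpha)$ the part of $b$ below level $\beta$ is predicted.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An $\alpha$-branch is determined by its code.

(b) Let $h:\lambda\to\lambda$ be the code of $b$. Let $\tau<\lambda$ be a limit and let $\beta$ be the $\tau$th element of $C_\alpha$. Since $C_\beta=C_\alpha\cap\beta$, the part of $b$ below level $\beta$ has code $h\res\tau$. This equals $h_\tau$ for stationarily many $\tau$.
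\end{proof}

\section{Building one tree}\label{s:tree}

Since $2^\lambda=\kappa$, we can fix a list $\langle g_\xi:\xi<\kappa\rangle$ of all partial functions from ${}^{<\kappa}2$ to ${}^{<\kappa}2$ of size less than $\lambda$, in which each occurs cofinally often.

Fix $\eta\in{}^\kappa2$. The \emph{hint} for $\eta$ at a gap $(\gamma,\delta)$ of $C_\alpha$ is the binary sequence
\[
g_\xi(\eta\res\gamma),\qquad\text{where }\xi=\min\bigl(X_\alpha\cap[\gamma,\delta)\bigr).
\]
If this is undefined, the hint is the empty sequence.

We build $T=T^\eta$ level by level. We keep it normal with levels of size at most $\lambda$, and we number each level once it is built. Let $T_0=\{\emptyset\}$ and $T_{\alpha+1}=\{x\cat0,\,x\cat1:x\in T_\alpha\}$.

Suppose that $\alpha$ is a limit and $T\res\alpha$ has been built. For a gap $(\gamma,\delta)$ of $C_\alpha$ and $x\in T_\gamma$, let $\sigma_\alpha(x)$ be the least-numbered node of $T_\delta$ that extends both $x$ and the hint at this gap. If there is no such node, let $\sigma_\alpha(x)$ be the least-numbered node of $T_\delta$ that extends $x$. By (S2),
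\begin{equation}\label{coh}
\sigma_\beta\text{ is the restriction of }\sigma_\alpha\text{ to }T\res\beta,\quad\text{for all }\beta\in\acc(C_\alpha).
\end{equation}
An $\alpha$-branch $b$ is \emph{obedient from} $\varepsilon$ if
\[
b\res\delta=\sigma_\alpha(b\res\gamma)\quad\text{for every gap $(\gamma,\delta)$ of $C_\alpha$ with }\gamma\ge\varepsilon.
\]
It is \emph{obedient} if this holds for some $\varepsilon<\alpha$, which we may always take in $C_\alpha$. Put
\[
T_\alpha=\{b:\ b\text{ is an $\alpha$-branch that is obedient or is not predicted}\}.
\]

\begin{lemma}\label{levels}
\begin{itemize}
\item[(a)] Every $x\in T\res\alpha$ has an extension in $T_\alpha$.
\item[(b)] If $\cf(\alpha)=\lambda$, then every $b\in T_\alpha$ is obedient.
\item[(c)] $|T_\alpha|\le\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $x$ to some level $\varepsilon\in C_\alpha$. Continue along $C_\alpha$, applying $\sigma_\alpha$ at gaps and taking unions at limits. At each $\beta\in\acc(C_\alpha)\cup\{\alpha\}$ above $\varepsilon$, the union is an obedient $\beta$-branch by \eqref{coh}, so it belongs to $T_\beta$.

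(b) By Lemma~\ref{predict}, $b\res\beta$ is predicted for stationarily many $\beta\in\acc(C_\alpha)$. Each such $b\res\beta$ belongs to $T_\beta$, so it is obedient from some $\varepsilon_\beta\in C_\alpha\cap\beta$. By Fodor's lemma on $C_\alpha\cong\lambda$, a single $\varepsilon$ works for cofinally many $\beta$. By \eqref{coh}, $b$ is obedient from $\varepsilon$.

(c) If $\cf(\alpha)<\lambda$, there are at most $\lambda^{\cf(\alpha)}=\lambda$ many $\alpha$-branches. Otherwise (b) applies. A branch $b$ that is obedient from $\varepsilon\in C_\alpha$ is determined by $b\res\varepsilon$, so $|T_\alpha|\le|T\res\alpha|\le\lambda$.
\end{proof}

Thus the recursion continues, and $T^\eta$ is a normal, splitting, binary $\kappa$-tree. It is full by Lemma~\ref{predict}(a).

\section{The products are Souslin}\label{s:product}

Let $I\subseteq{}^\kappa2$ with $0<|I|<\lambda$, and let $P=\bigotimes_{\eta\in I}T^\eta$. The levels of $P$ are nonempty and have size at most $\lambda^{|I|}=\lambda$; number them. As $P$ is splitting, a chain of size $\kappa$ would give an antichain of size $\kappa$, made of nodes branching off it. So it suffices to show that an arbitrary maximal antichain $A\subseteq P$ has size at most $\lambda$.

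\subsection*{Choosing the hints}
Fix $\gamma_0<\kappa$ such that the sequences $\eta\res\gamma_0$ $(\eta\in I)$ are distinct. For $\gamma\in[\gamma_0,\kappa)$, let $p_\gamma$ be the predicted node of $P_\gamma$ if there is one, and any node of $P_\gamma$ otherwise. Choose $a_\gamma\in A$ comparable with $p_\gamma$. The map $\eta\res\gamma\mapsto a_\gamma(\eta)$ $(\eta\in I)$ occurs cofinally often in our list. So we can choose $\xi(\gamma)\ge\max\{\gamma,\h(a_\gamma)\}$ with
\[
g_{\xi(\gamma)}(\eta\res\gamma)=a_\gamma(\eta)\quad\text{for all }\eta\in I.
\]
Let $E$ be the club of all $\delta\in[\gamma_0,\kappa)$ such that $\xi(\gamma)<\delta$ for all $\gamma\in[\gamma_0,\delta)$. Let $X=\{\xi(\gamma):\gamma\in E\}$. For any $\gamma<\delta$ in $E$ we have $\gamma\le\xi(\gamma)<\delta$, and consequently $\min(X\cap[\gamma,\delta))=\xi(\gamma)$.

By (S3), take $\alpha$ of cofinality $\lambda$ with $X_\alpha=X\cap\alpha$ and $C_\alpha\subseteq E$. Then, for every gap $(\gamma,\delta)$ of $C_\alpha$ and every $\eta\in I$,
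\begin{equation}\label{hint}
\text{the hint for $\eta$ at $(\gamma,\delta)$ is $a_\gamma(\eta)$, a node of }T^\eta\res\delta.
\end{equation}

\subsection*{Sealing the antichain}
Let $y\in P_\alpha$. By Lemma~\ref{levels}(b) and $|I|<\cf(\alpha)$, all the coordinates $y(\eta)$ are obedient from a common $\varepsilon<\alpha$. By Lemma~\ref{predict}, applied this time to $P$, there is $\gamma\in\acc(C_\alpha)$ above $\varepsilon$ with $y\res\gamma=p_\gamma$. Let $\delta$ be the next element of $C_\alpha$.

For each $\eta\in I$, the nodes $y(\eta)\res\gamma$ and $a_\gamma(\eta)$ of $T^\eta\res\delta$ are comparable. By normality, some node of $T^\eta_\delta$ extends both. So by \eqref{hint} and obedience, $y(\eta)\res\delta$ extends $a_\gamma(\eta)$. Hence $a_\gamma$ lies strictly below $y$.

Every node of $P_\alpha$ therefore lies strictly above a member of the antichain $A$. It follows that $A\subseteq P\res\alpha$, and so $|A|\le\lambda$. This proves Theorem~\ref{main}.\qed

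\begin{remark}
In (S3), it is enough to ask for $\acc(C_\alpha)\subseteq E$, or even just $\alpha\in E$, in place of $C_\alpha\subseteq E$. Indeed, let $Z_\alpha=\{\gamma\in C_\alpha:\sup(X_\alpha\cap\gamma)=\gamma>0\}$, and replace each $C_\alpha$ by $Z_\alpha\cup(C_\alpha\setminus\sup Z_\alpha)$. This preserves (S1) and (S2), because $Z_\beta=Z_\alpha\cap\beta$ for $\beta\in\acc(C_\alpha)$. We used (S3) only for an unbounded $X$ whose limit points below $\kappa$ all lie in $E$. For such an $X$, the weak form gives a limit point $\alpha$ of $X$ with $\cf(\alpha)=\lambda$ and $X_\alpha=X\cap\alpha$. The new $C_\alpha$ is then $Z_\alpha$, which is contained in $E$.
\end{remark}

\section{Supplement: the general hypotheses}\label{s:general}

In \cite[Theorem 5.1]{RYY}, the principle $\sd_\lambda$ is replaced by $2^\lambda=\kappa$, Baumgartner's square $\square^B_\lambda$, and the proxy principle $\mathrm P^-(\kappa,2,{\sqsubseteq_\lambda},\kappa,\{E^\kappa_\lambda\})$. By their definitions, the last two principles provide sequences $\langle D_\alpha\rangle$ and $\langle C_\alpha\rangle$, respectively, as in the next statement.

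\begin{theorem}\label{general}
Let $\lambda$ be regular and uncountable, and assume $\diamondsuit(\lambda)$ and $2^\lambda=\lambda^+=\kappa$. Suppose that $C_\alpha,D_\alpha$ are clubs in $\alpha$, for limit $\alpha<\kappa$, such that:
\begin{itemize}
\item[(i)] if $\cf(\alpha)=\lambda$, then $\otp(D_\alpha)=\lambda$, $D_\beta=D_\alpha\cap\beta$ for all $\beta\in\acc(D_\alpha)$, and $C_\beta=C_\alpha\cap\beta$ for all $\beta\in\acc(C_\alpha)$;
\item[(ii)] for any cofinal sets $B_i\subseteq\kappa$ $(i<\kappa)$, there are stationarily many $\alpha$ of cofinality $\lambda$ with $\sup(\nacc(C_\alpha)\cap B_i)=\alpha$ for all $i<\alpha$.
\end{itemize}
Then the conclusion of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
As in \cite{RYY}, we use Shelah's theorem \cite{Sh10} that $2^\lambda=\lambda^+$ implies $\diamondsuit(\lambda^+)$ for uncountable $\lambda$. Let $f_\delta:\delta\to\delta$ $(\delta<\kappa)$ witness $\diamondsuit(\kappa)$. Fix an injection $e$ from the bounded subsets of $\kappa$ into $\kappa$. Build each $T=T^\eta$ as before, with three changes.
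\begin{itemize}
\item Codes are computed along $D_\alpha$.
\item The hint at a gap $(\gamma,\delta)$ of $C_\alpha$ uses $\xi=f_\delta(e(C_\alpha\cap\delta))$.
\item If the limit $\alpha$ is not a multiple $\lambda\cdot\zeta$ of $\lambda$, we also put all eventually zero $\alpha$-branches into $T_\alpha$.
\end{itemize}
By (i), Lemma~\ref{predict} still holds, and \eqref{coh} holds whenever $\cf(\alpha)=\lambda$. Only predicted branches are omitted, so $T$ is full. We check normality and the sizes of the limit levels.

\smallskip
\emph{Levels $\alpha$ of cofinality $\lambda$.} The proof of Lemma~\ref{levels}(a) is unchanged. Let $b\in T_\alpha$. For stationarily many $\beta\in\acc(C_\alpha)\cap\acc(D_\alpha)$, either $b\res\beta$ is obedient, or it is eventually zero and $\beta$ is not a multiple of $\lambda$. Fodor's lemma on $D_\alpha$ shows that $b$ is obedient or eventually zero. Hence $|T_\alpha|\le\lambda$. If $\alpha$ is a limit of multiples of $\lambda$, these multiples form a club in $\alpha$, and so $b$ is obedient.

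\smallskip
\emph{Levels $\alpha$ of smaller cofinality.} As before, $|T_\alpha|\le\lambda$. Let $x\in T_\gamma$ with $\gamma<\alpha$. The interval $(\gamma,\gamma+\lambda)$ contains no multiple of $\lambda$. So if $\alpha<\gamma+\lambda$, we can extend $x$ to $T_\alpha$ by zeros.

Otherwise $\alpha>\gamma+\lambda$, and the sequences $x\cat0^i\cat1$ $(i<\lambda)$ are pairwise incomparable nodes of $T$. Fix a club $K$ in $\alpha$ of size less than $\lambda$, lying above $\gamma+\lambda$. Fewer than $\lambda$ branches are omitted at the levels in $K\cup\{\alpha\}$, so one of these nodes lies on none of them. Extend this node along $K$, using normality at successor steps and unions at limits. No union is omitted, so we reach $T_\alpha$.

\smallskip
\emph{Products.} Let $I,P,A,\gamma_0$ be as in Section~\ref{s:product}, and put
\[
H=\{C_\alpha\cap(\gamma+1):\cf(\alpha)=\lambda,\ \gamma\in C_\alpha\}.
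\]
By (i), each $c\in H$ is finite or is the union of a finite set and some $C_\beta$ with $\beta\le\max c$. So at most $\lambda$ members of $H$ have any given maximum.

Let $x\in P$ have height at least $\gamma_0$. For $c\in H$ with $\h(x)\in c$, let $x[c]\in P_{\max c}$ be obtained by extending each coordinate of $x$ obediently along $c$, as in Lemma~\ref{levels}(a). This depends only on $x$ and $c$, because $c$ determines the hints at its gaps. Choose $a_{x,c}\in A$ comparable with $x[c]$. Choose $F_x:\kappa\to\kappa$ so that, for every such $c$, the ordinal $\xi=F_x(e(c))$ satisfies
\[
\xi\ge\h(a_{x,c})\quad\text{and}\quad g_\xi(\eta\res\max c)=a_{x,c}(\eta)\ \text{ for all }\eta\in I.
\]
Let $B_x$ be the set of $\delta<\kappa$ such that $F_x\res\delta=f_\delta$, and $e(c)<\delta$ for all $c\in H$ with $\max c<\delta$. The second condition holds on a club, so $B_x$ is stationary.

Enumerate these nodes $x$ in type $\kappa$. For club many $\alpha$, all those of height below $\alpha$ have index below $\alpha$. So (ii) gives $\alpha>\gamma_0$ of cofinality $\lambda$, a limit of multiples of $\lambda$, such that $\nacc(C_\alpha)\cap B_x$ is cofinal in $\alpha$ whenever $\gamma_0\le\h(x)<\alpha$.

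Let $y\in P_\alpha$. Its coordinates are obedient from a common $\varepsilon\in C_\alpha\setminus\gamma_0$. Put $x=y\res\varepsilon$. Choose a gap $(\gamma,\delta)$ of $C_\alpha$ with $\gamma\ge\varepsilon$ and $\delta\in B_x$, and put $c=C_\alpha\cap\delta$. Then $y\res\gamma=x[c]$. For each $\eta\in I$, the hint at this gap is $a_{x,c}(\eta)$, whose height is at most $f_\delta(e(c))<\delta$. As in Section~\ref{s:product}, normality and obedience put $a_{x,c}$ strictly below $y$. Hence $A\subseteq P\res\alpha$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR} A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to Souslin-tree constructions, Part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1949--2007.

\bibitem{BRY} A.~M. Brodsky, A.~Rinot and S.~Yadai, \emph{Proxy principles in combinatorial set theory}, arXiv:2403.14815.

\bibitem{Gr} C.~W. Gray, \emph{Iterated forcing from the strategic point of view}, Ph.D. thesis, University of California, Berkeley, 1980.

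\bibitem{Je} R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Ri} A.~Rinot, \emph{The Ostaszewski square, and homogeneous Souslin trees}, Israel J. Math. \textbf{199} (2014), 975--1012; arXiv:1105.2944.

\bibitem{RYY} A.~Rinot, S.~Yadai and Z.~You, \emph{Full Souslin trees at small cardinals}, J. Lond. Math. Soc. \textbf{110} (2024), no.~1, e12957. Statement numbers refer to arXiv:2308.00299.

\bibitem{Sh99} S.~Shelah, \emph{On full Souslin trees}, Colloq. Math. \textbf{79} (1999), 1--7; arXiv:math/9608215.

\bibitem{Sh10} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\bibitem{Za} M.~Zakrzewski, \emph{Weak product of Souslin trees can satisfy the countable chain condition}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{29} (1981), 99--102.

\end{thebibliography}

\end{document}
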